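\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\plim}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\dlim}{\stackrel{d}{\longrightarrow}}
\newcommand{\Der}{D^{\scriptscriptstyle\mathrm{(er)}}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bl}{\bar\lambda_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Degree correlations in the erased configuration model at every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
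\maketitle

\begin{abstract}
We determine the limit law of the average nearest neighbor degree $a(k)$ in the erased configuration model with degree exponent $\tau\in(2,3)$ over the whole range $1\le k\le n-1$. We need no averaging over nearby degrees, and condition only on the presence of a vertex of degree $k$. This solves a problem left open by Stegehuis. At the threshold $k\asymp n^{(\tau-2)/(\tau-1)}$ the limit is an explicit functional of a Poisson process. Above it, $a(k)$ follows a deterministic curve, with $(\tau-1)$-stable fluctuations. Below it, the known plateau breaks down when $\tau>(3+\sqrt5)/2$: there is a dip of polynomial depth, in which the limit is $(\tau-2)$-stable. We also find exactly for which $\tau$ the usual approximation of $a(k)$ holds for all degrees of the graph simultaneously.
\end{abstract}

\section{Introduction}
Degree correlations in a network are commonly displayed through the function $a(k)$, the mean degree of the neighbors of the vertices of degree $k$~\cite{pastor}. To interpret such a plot, one needs to know what it looks like in a null model with the same degree distribution. When that distribution is a power law with exponent $\tau\in(2,3)$, the answer is not a horizontal line. Forbidding multiple edges already creates correlations, and a few hubs can dominate the average.

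Non-rigorous calculations for the static model predict that $a(k)$ is constant up to $k\approx n^{(\tau-2)/(\tau-1)}$ and decreases afterwards~\cite{catanzaro,lee}. Yao, van der Hoorn and Litvak~\cite{yao} obtained a stable limit of index $(\tau-1)/2$ for the configuration model, and transferred it to the erased configuration model for fixed $k$. The closest work to ours is that of Stegehuis~\cite{stegehuis}, who lets $k$ grow with $n$ and averages over a window of degrees around $k$. Her main theorem gives the same stable limit for $k\ll n^{(\tau-2)/(\tau-1)}$, and a law of large numbers on the scale $(n/k)^{3-\tau}$ for $n^{(\tau-2)/(\tau-1)}\ll k\ll n^{1/(\tau-1)}$. More recent results use local convergence~\cite{patularu,hui}. They send $n$ to infinity with $k$ fixed, under moment conditions that fail in our setting.

This leaves out the threshold itself, the largest degrees, and the fluctuations above the threshold. It also leaves out the function $a(k)$ as originally defined, since a given degree $k\gg n^{1/\tau}$ is usually absent from the graph. The behavior of $a(k)$ for large $k$, given that this degree does occur, is posed as an open problem in~\cite[Section 2.4]{stegehuis}.

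We settle these questions for the erased configuration model. The main difficulty is that we condition on an exact degree \emph{after} erasure. This event may be rare, and it depends on the very edges that determine $a(k)$. We handle it by a local limit theorem for erased degrees that holds jointly with prescribed neighbors. The resulting picture has a second threshold, and for $\tau>(3+\sqrt5)/2$ it corrects the small-$k$ statement of~\cite{stegehuis}.

\section{Main results}
In a simple graph $G$ on $[n]$, let $\cN_v$ be the set of neighbors of $v$ and $S_v$ the sum of their degrees. For an integer $k\ge1$ and $\varepsilon\ge0$, let $I$ be the set of integers in $[(1-\varepsilon)k,(1+\varepsilon)k]$, let $M$ be the set of vertices with degree in $I$, and let $N=|M|$. When $N\ge1$, put
\begin{equation}
a_\varepsilon(k,G)=\frac1{kN}\sum_{v\in M}S_v .
\end{equation}
Our main interest is in $a(k,G)=a_0(k,G)$, for which we also write $N=N_k$. We allow $\varepsilon>0$ in order to include the statistic of~\cite{stegehuis}.

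\subsection{The erased configuration model}
Let $D_1,\dots,D_n$ be independent copies of a positive integer random variable $D$ with mean $\mu$ and
\begin{equation}\label{eq:tail}
p_d:=\PP(D=d)=cd^{-\tau}(1+o(1))\quad\text{as }d\to\infty,\qquad \tau\in(2,3).
\end{equation}
Vertex $i$ receives $D_i$ half-edges. If $L_n=\sum_iD_i$ is odd, vertex $n$ receives one \emph{extra} half-edge. We match the half-edges uniformly at random, delete loops and merge parallel edges. The result is the erased configuration model $G_n$~\cite{britton}, and its degrees are denoted by $\Der_i$. We only consider $k$ with $p_k>0$, which excludes at most finitely many values.

For $k=k(n)$ and $\varepsilon=\varepsilon_n$ we define
\begin{equation}
b=(cn)^{1/(\tau-1)},\quad \kappa=\frac{\mu n}{b},\quad \theta_n=\frac k\kappa,\quad
\lambda_n=n\PP(D\in I),\quad \bl=\max(\lambda_n,1),\quad \sigma_n=\theta_n\bl .
\end{equation}
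Here $b$ is the scale of the largest degree, and $\kappa\asymp n^{(\tau-2)/(\tau-1)}$. We write $f(x)=1-\me^{-x}$ and $\tau_*=(3+\sqrt5)/2$.

\paragraph{Stable random variables.}
Let $(\xi_i)$ and $(\zeta_i)$ be Poisson processes on $(0,\infty)$ with intensities $x^{-\tau}\dd x$ and $x^{1-\tau}\dd x$. The variables
\[
\cS_{(\tau-1)/2}=\sum_i\xi_i^2,\qquad \cS_{\tau-2}=\sum_i\zeta_i,\qquad
\cS_{\tau-1}=\lim_{\delta\downarrow0}\Big(\sum_{\xi_i>\delta}\xi_i-\int_\delta^\infty x^{1-\tau}\dd x\Big)
\]
are stable, with the index shown in the subscript. It is classical that the points $D_j/b$ converge to $(\xi_i)$, that $\sum_jD_j^2/b^2\dlim\cS_{(\tau-1)/2}$, and that $(L_n-\mu n)/b\dlim\cS_{\tau-1}$; see~\cite{resnick}.

\paragraph{The limiting curve.}
Let $\varphi(z)=\EE[z^D]$, and let $z_t\in[0,1]$ solve $\varphi(z_t)=1-t$. Define
\begin{equation}
\bar a(t)=1+\frac{z_t(\mu-\varphi'(z_t))}{t},\qquad 0<t\le1.
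\end{equation}
Then $\bar a(1)=1$. As $t\downarrow0$, we have $s=-\log z_t\sim t/\mu$ and $t\bar a(t)=\EE[Df(sD)]+O(t)$, so that
\begin{equation}\label{eq:abar0}
\bar a(t)\sim c\mu^{2-\tau}t^{\tau-3}\int_0^\infty x^{1-\tau}f(x)\dd x=-c\mu^{2-\tau}\Gamma(2-\tau)\,t^{\tau-3}.
\end{equation}

\begin{theorem}[$a(k,G_n)$ at every degree]\label{thm:main}
Let $1\le k\le n-1$ and $0\le\varepsilon_n\to0$, and write $a=a_{\varepsilon_n}(k,G_n)$. Suppose that $(\theta_n,\lambda_n,\sigma_n)\to(\theta,\lambda,\sigma)\in[0,\infty]^3$. Conditionally on $N\ge1$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\theta=0$ and $\sigma=\infty$, then $\kappa a/b\dlim\cS_{(\tau-1)/2}$.
\item If $\theta=0$ and $0<\sigma<\infty$, then
\[
\frac{\kappa a}b\dlim\frac1\sigma\sum_i\xi_i\,\mathrm{Poi}(\sigma\xi_i).
\]
\item If $\sigma=0$, then
\[
\frac{a}{(kN)^{(3-\tau)/(\tau-2)}}\dlim(c/\mu)^{1/(\tau-2)}\cS_{\tau-2},
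\]
and the left side is asymptotically independent of $N/\bl$.
\item If $0<\theta<\infty$, then
\[
\frac{\kappa a}b\dlim
\begin{cases}
\theta^{-1}\sum_i\xi_if(\theta\xi_i)&\text{if }\lambda=\infty,\\[3pt]
(\theta\Pi_\lambda)^{-1}\sum_i\xi_i\,\mathrm{Bin}(\Pi_\lambda,f(\theta\xi_i))&\text{if }\lambda<\infty.
\end{cases}
\]
\item If $\theta=\infty$, then $a/\bar a(k/n)\plim1$.
\end{enumerate}
Here $\Pi_\lambda$ is a Poisson$(\lambda)$ variable conditioned to be positive, independent of $(\xi_i)$, and $\Pi_0=1$. The Poisson and binomial variables in the sums are independent given $(\xi_i)$ and $\Pi_\lambda$.
\end{theorem}

Every sequence $(k,\varepsilon_n)$ has a subsequence that falls under one of the five cases, so the list is complete. For $1\ll k\ll n$, the conditional law of $N$ is found in Corollary~\ref{cor:N}: $N\dlim\Pi_\lambda$ if $\lambda<\infty$, and $N/\lambda_n\plim1$ otherwise. By~\eqref{eq:abar0}, part (v) extends the large-$k$ formula of~\cite{stegehuis} to all $\kappa\ll k\ll n$, with no lower bound on $\varepsilon_n$.

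\subsection{Sketch of the proof}
We first explain the theorem informally. A vertex of degree $k$ is adjacent to $j$ with probability close to $f(kD_j/(\mu n))$. As in~\cite[Section 2.2]{stegehuis}, this suggests approximating $a(k,G_n)$ by
\begin{equation}\label{eq:Psi}
\Psi_n(k)=\frac1k\sum_{j\in[n]}D_j\,f\Big(\frac{kD_j}{\mu n}\Big).
\end{equation}
For $k=O(\kappa)$, this sum is dominated by degrees of order $b$. A half-edge reaches such a vertex with probability of order $1/\kappa$. The vertices of $M$ have about $kN$ half-edges together, so they have of the order of $\sigma_n$ edges to the largest hubs. We may therefore replace these edges by their expectation only if $\sigma_n\to\infty$. In general, we must replace $f$ in~\eqref{eq:Psi} by $\mathrm{Bin}(N,f)/N$, and this gives (i)--(iv).

To prescribe the erased degree of a vertex, we give it more and more half-edges. Its erased degree then never decreases, so it leaves each level at most once. This turns sums over the unknown value of $D_v$ into telescoping sums. It shows that the neighbors of a vertex of erased degree $k$ behave as the first $k$ vertices in a size-biased order. For large $k$, these are found once a fraction $1-z_{k/n}$ of all half-edges has been drawn, which leads to $\bar a$.

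\subsection{Two more limit theorems}
Above the threshold we can also identify the fluctuations.

\begin{theorem}[Fluctuations of $a(k,G_n)$]\label{thm:fluct}
Let $k\gg\kappa$ and $k/n\to t\in[0,1)$. Conditionally on $N_k\ge1$,
\[
\frac kb\big(a(k,G_n)-\bar a(k/n)\big)\dlim z_t\,\cS_{\tau-1}.
\]
\end{theorem}

In particular, the limit is $\cS_{\tau-1}$ throughout $\kappa\ll k\ll n$. The last theorem concerns the entire plot of one graph. Let $\mathcal K_n=\{k:p_k>0,\ N_k\ge1\}$.

\begin{theorem}[All degrees simultaneously]\label{thm:unif}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $\delta>0$, the maximum of $|a(k,G_n)/\Psi_n(k)-1|$ over the $k\in\mathcal K_n$ with $k\le n^{1/(\tau-1)^2-\delta}$ or $k\ge\kappa\log n$ tends to zero in probability.
\item The maximum over all $k\in\mathcal K_n$ tends to zero in probability if and only if $\tau<\tau_*$.
\end{enumerate}
\end{theorem}

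\subsection{Discussion}
\paragraph{The dip.}
Take $\varepsilon_n=0$. Then $k\bl\asymp\max(nk^{1-\tau},k)$, whose minimum has order $n^{1/\tau}$. This is $o(\kappa)$ exactly when $\tau>\tau_*$. For such $\tau$, Theorem~\ref{thm:main} shows that $a(k,G_n)$ has order
\[
\begin{cases}
n^{(3-\tau)/(\tau-1)},& 1\le k\le n^{1/(\tau-1)^2},\\
(nk^{1-\tau})^{(3-\tau)/(\tau-2)},& n^{1/(\tau-1)^2}\le k\le n^{1/\tau},\\
k^{(3-\tau)/(\tau-2)},& n^{1/\tau}\le k\le\kappa,\\
(n/k)^{3-\tau},&\kappa\le k\le n-1.
\end{cases}
\]
In the third range the typical value of $a(k)$ increases polynomially, although the model has no assortative mechanism. For $\tau\le\tau_*$, cases (ii) and (iii) do not occur.

\paragraph{Comparison with earlier statements.}
Theorem 2.1 in the arXiv version of~\cite{stegehuis} assumes $n^{-1/(\tau-1)}k\varepsilon_n\to\infty$. This cannot hold in the stated ranges of $k$. It is used there to ensure that $N\ge1$ with high probability, so we read it as $\lambda_n\to\infty$. With this reading, Theorem~\ref{thm:main} confirms the large-$k$ statement for all $\tau$, and the small-$k$ statement for $\tau\le\tau_*$. For $\tau>\tau_*$, the small-$k$ statement needs $\sigma_n\to\infty$. It fails, for example, when $I=\{k\}$ and $n^{1/(\tau-1)^2}\ll k\ll n^{1/\tau}$. Similarly, \cite{yao} states the plateau limit for the multigraph for $k\le n^{1/\tau-\delta}$. That range is too large for the erased model when $\tau>\tau_*$ and $\delta$ is small.

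\paragraph{Other null models.}
The paper~\cite{stegehuis} also treats rank-1 inhomogeneous and hyperbolic random graphs. Our proofs use the matching structure, and we make no claims about those models.

\section{Average nearest neighbor degree at a prescribed degree}
This section proves Theorem~\ref{thm:main} for $k\to\infty$. By passing to subsequences, the only other case is that of constant $k$, which is treated in Section~\ref{sec:unif}.

\subsection{Preliminaries}
Put $\alpha=\tau-1\in(1,2)$. We use $C$ for constants that may change from line to line, and w.h.p.\ for ``with probability tending to one''. A probability is \emph{negligible} if it is $O(n^{-A})$ for every $A$. Estimates proved for arbitrary sequences of parameters hold uniformly in these parameters. We write $\PP^*=\PP(\,\cdot\mid N\ge1)$ and $\ell_v=L_n-D_v$. The conditional law given $(D_j)_{j\notin U}$ is denoted by $\PP^U$, and $\PP^v=\PP^{\{v\}}$. By~\eqref{eq:tail},
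\begin{equation}\label{eq:mom}
\EE[D^2;D\le x]\le Cx^{2-\alpha},\qquad \EE[D;D>x]\le Cx^{1-\alpha},\qquad \EE[D^2\me^{-sD}]\le Cs^{\alpha-2}.
\end{equation}

Since $2-\alpha<1/\alpha$, we can fix $\beta\in(1,\alpha)$ with $2-\beta<1/\alpha$. Let $\gamma=1-1/\beta$ and $C_0=\EE[D^\beta]+1$, and define
\[
\cB=\Big\{\sum_jD_j^\beta\le C_0n\Big\}\subseteq\cB_v=\Big\{\sum_{j\ne v}D_j^\beta\le C_0n\Big\}.
\]
The event $\cB$ holds w.h.p. On $\cB_v$, H\"older's inequality shows that any $x$ of the degrees $(D_j)_{j\ne v}$ have sum $O(n(x/n)^\gamma)$.

We use the standard recursive construction of a uniform matching. To add half-edges $x',y'$ to a uniform matching of $m$ half-edges, choose uniformly among $m+1$ options: either pair $x'$ with $y'$, or select an old half-edge $x$, with partner $y$, and replace $xy$ by $xx'$ and $yy'$. The new matching is uniform. If $x'$ and $y'$ belong to $v$, then $v$ loses no neighbor. Thus, within a parity class of $D_v$, we can couple the graphs so that $\Der_v$ is nondecreasing in $D_v$.

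In a uniform matching of $d$ marked and $\ell$ unmarked half-edges, let $R_d$ be the number of pairs with one half-edge of each kind, and let $q(d,\rho)=\PP(R_d=\rho)$. All congruences below are modulo~$2$. Note that $R_d\equiv d\equiv\ell$.

\begin{lemma}\label{lem:grow}
For $m\equiv\rho\equiv\ell$ and $0\le\rho\le\ell$,
\begin{equation}\label{eq:tele}
\sum_{d<m,\ d\equiv\ell}q(d,\rho)\,\frac{\ell-\rho}{\ell+d+1}=\PP(R_m>\rho).
\end{equation}
Furthermore, for all $v$ and $2\le k<n-1$,
\begin{equation}\label{eq:dom}
\PP^v(\Der_v=k)\le Ck^{-\tau}\frac{\ell_v}{n-1-k}.
\end{equation}
\end{lemma}
\begin{proof}
When two marked half-edges are added, $R_d$ increases by two with probability $(\ell-R_d)/(\ell+d+1)$, and otherwise stays the same. Both sides of~\eqref{eq:tele} are the probability that it jumps from $\rho$ before time $m$.

Similarly, if $D_v=d$ and $\Der_v=k$, then $\Der_v$ increases whenever $x$ belongs to a non-neighbor of $v$. This has probability at least $(n-1-k)/(\ell_v+d+2)$. Level $k$ is left at most once in each parity class, so
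\[
\sum_d\PP^v(\Der_v=k\mid D_v=d)\frac{n-1-k}{\ell_v+d+2}\le2 .
\]
Only $d\ge k-1$ contribute, and for these $p_d(\ell_v+d+2)\le Ck^{-\tau}\ell_v$.
\end{proof}

Suppose that $k\to\infty$ and $\limsup k/n<1$. Then $\PP^v(v\in M)\le C(\lambda_n/n)(\ell_v/n)$, and $\ell_v/n$ is uniformly integrable. Hence, if $B_v$ is determined by $(D_j)_{j\ne v}$ and $\PP(\bigcup_vB_v)\to0$, then
\begin{equation}\label{eq:transfer}
\sum_v\PP(v\in M,B_v)=o(\lambda_n),\qquad \PP(B_v\text{ for some }v\in M)=o(\min(1,\lambda_n)).
\end{equation}
Also $\PP(n\in M)=O(\lambda_n/n)=o(\min(1,\lambda_n))$.

\begin{lemma}\label{lem:erase}
Let $1\ll x\ll n$ and fix $\delta\in(0,1)$. Condition on degrees such that $D_v\ge x$ and any $x$ of the other degrees have sum $O(n(x/n)^\gamma)$. Then $\Der_v\le(1-\delta)x$ has negligible probability. The same holds if $\delta\to0$ sufficiently slowly.
\end{lemma}
\begin{proof}
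By monotonicity we may assume that $D_v\le x+2$. Pair the half-edges of $v$ one at a time, and call a step \emph{wasted} if the partner belongs to $v$ or to a neighbor found earlier. Each step is wasted with conditional probability $O((x/n)^\gamma)$, and a wasted step lowers the degree by at most two. The probability in question is thus at most $2^{x+3}(C(x/n)^\gamma)^{\delta x/2}$. This is negligible because $x\log(n/x)\gg\log n$.
\end{proof}

\subsection{A local limit theorem for erased degrees}
In this subsection $1\ll k\ll n$. Let $\eta=(k/n)^\gamma$, so that $k\ll\eta n\ll n$. Call a family of degrees \emph{$A$-tame} if its sum is within $A\eta n$ of $\mu n$, and any $k$ of its members have sum at most $A\eta n$. For each $A>0$, the family $(D_j)_{j\in[n]}$ is $A$-tame w.h.p. This follows from $b\ll\eta n$ and H\"older's inequality with an exponent in $(\beta,\alpha)$. Let $\cG$ be the event that it is $2$-tame, and put $f_j=f(kD_j/(\mu n))$.

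\begin{proposition}[Prescribed degrees and neighbors]\label{prop:plant}
Let $U\subseteq[n-1]$ have fixed size $r\ge1$, and let $J_i\subseteq[n-1]\setminus U$, $i\in U$, be sets of bounded size. If $r\ge2$, assume that $D_j/k\to\infty$ for $j\in\bigcup_iJ_i$. Then, uniformly in $(D_j)_{j\notin U}$,
\begin{equation}\label{eq:plant}
\PP^U\big(\cG,\ U\subseteq M,\ J_i\subseteq\cN_i\text{ for all }i\in U\big)\le(1+o(1))\Big(\frac{\lambda_n}n\Big)^r\prod_{i\in U}\prod_{j\in J_i}f_j ,
\end{equation}
with equality if $(D_j)_{j\notin U}$ is $1$-tame.
\end{proposition}

\begin{proof}
We may assume that $(D_j)_{j\notin U}$ is $4$-tame, since otherwise $\cG$ is impossible. The right side of~\eqref{eq:plant} is at least $n^{-C}$, so negligible events can be ignored. Let $\delta=\delta_n\to0$ sufficiently slowly; in particular $\delta\gg\varepsilon_n+1/k+k/n$.

Mark the half-edges of $U$, and the extra half-edge if there is one. The other $\ell=\sum_{j\notin U}D_j$ half-edges are unmarked. Let $\rho_i$ be the number of unmarked half-edges paired with vertex $i\in U$, and $V_i$ the set of vertices they belong to. Let $g$ be the multigraph formed by the pairs of marked half-edges, where the extra half-edge is treated as a separate vertex. Write $|g|$ for its number of edges and $e_i$ for the degree of $i$ in it. Then $D_i=\rho_i+e_i$. A given value of $(\rho,g)$ has probability $w(\rho,g)\prod_ip_{\rho_i+e_i}$, where $w(\rho,g)$ is the probability of $g$ given these degrees.

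By Lemma~\ref{lem:erase}, on $\cG\cap\{U\subseteq M\}$ we may assume that $D_i\le(1+\delta)k$ for all $i\in U$. Since $\rho_i\ge\Der_i-r$, it suffices to sum over
\begin{equation}\label{eq:range}
|\rho_i-k|\le\delta k\quad(i\in U),\qquad |g|\le r\delta k.
\end{equation}
In this range $\prod_ip_{\rho_i+e_i}\sim p_k^r$. Moreover, $\cG$ holds automatically in this range if $(D_j)_{j\notin U}$ is $1$-tame.

\emph{Step 1: the total weight.} Fix $\rho$. Let $\rho'=\sum_i\rho_i$, and let $\rho''\in\{\rho',\rho'+1\}$ satisfy $\rho''\equiv\ell$. Exactly $\rho''$ marked half-edges have unmarked partners. The remaining $e=2|g|$ form a uniform subset of the $\rho''+e$ marked ones. So the $g$ with $e/2$ edges that do not use the extra half-edge have total weight
\[
q(\rho''+e,\rho'')\sum_{\sum_ie_i=e}\frac{\prod_i\binom{\rho_i+e_i}{e_i}}{\binom{\rho''+e}{e}}
=q(\rho''+e,\rho'')\frac{\binom{\rho'+r-1+e}{e}}{\binom{\rho''+e}{e}}=(1+O(\delta))\,q(\rho''+e,\rho'').
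\]
If $g$ uses the extra half-edge, then $\rho''=\rho'$ and $\sum_ie_i=e-1$. The numerator becomes $\binom{\rho'+r-2+e}{e-1}$, and the factor $1+O(\delta)$ becomes $O(\delta)$.

Now sum over even $e\le2r\delta k$ using~\eqref{eq:tele}. The fraction in~\eqref{eq:tele} is $1-o(1)$. The right side is $1-o(1)$ by Markov's inequality, since $\EE[m-R_m]\le m^2/\ell=o(\delta k)$ for $m=O(k)$. Thus the $g$ that avoid the extra half-edge have total weight $1+o(1)$, and the others have total weight $o(1)$. This remains true if we allow one more edge.

\emph{Step 2: edges inside $U$.} Let $g$ avoid the extra half-edge, with $x_{ii'}$ edges between $i$ and $i'$ and $x_{ii}$ loops at $i$. Put $\nu=k^2/(\mu n)$. Counting matchings gives
\[
\frac{w(\rho,g)}{w(\rho,\varnothing)}
=\frac{(\ell+\rho''-1)!!}{(\ell+\rho''+2|g|-1)!!}\cdot\frac{\prod_i(\rho_i+e_i)!/\rho_i!}{\prod_{i<i'}x_{ii'}!\prod_i2^{x_{ii}}x_{ii}!}
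=\frac{((1+o(1))\nu)^{|g|}}{\prod_{i<i'}x_{ii'}!\prod_i2^{x_{ii}}x_{ii}!}.
\]
If $\nu$ is bounded, the $x_{ii'}$, $i<i'$, are therefore asymptotically independent Poisson$(\nu)$ variables under $w(\rho,\cdot)$. If $\nu\to\infty$, adding a missing edge $ii'$ multiplies the weight by $(1+o(1))\nu$, so by Step~1 the $g$ without that edge have weight $O(1/\nu)$. In both cases, the $g$ whose underlying simple graph on $U$ is $H$ have total weight $\pi_n(H)+o(1)$. Here $\pi_n$ is the law of the binomial random graph on $U$ with edge probability $f(\nu)$, which does not depend on $\rho$.

\emph{Step 3: neighbors outside $U$.} Given $(\rho,g)$, the unmarked half-edges paired with the vertices of $U$ form uniform disjoint sets of sizes $\rho_i$. Denote their law by $\PP_\rho$. We claim that, for integers $k_i=k+o(\delta k)$,
\begin{equation}\label{eq:step3}
\sum_{\rho:\ \max_i\rho_i\le(1+\delta)k}\PP_\rho\big(|V_i|=k_i,\ J_i\subseteq V_i\text{ for all }i\big)\sim\prod_i\prod_{j\in J_i}f_j .
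\end{equation}
Draw the sets one after another, and sum first over the size of the last one. Removing the earlier sets leaves an $O(1)$-tame family, and changes each $D_j$, $j\in\bigcup_iJ_i$, by a factor $1+o(1)$. It therefore suffices to treat one set, with parameters $k_1$ and $J$.

Draw its half-edges one at a time. While $k_1$ vertices have been found, the next draw finds a new vertex with probability $1-O(\eta)$. Up to a factor $1+O(\eta)$, the sum is thus the probability that the first $k_1$ vertices found include $J$, and that the next one is found within $(1+\delta)k+1$ draws. The second requirement fails with negligible probability, by the count of wasted steps in Lemma~\ref{lem:erase}.

The vertices are found in the order of independent exponential clocks with rates $D_j$. The first requirement therefore has probability $\EE\prod_{j\in J}f(D_jT)$, where $T$ is the time of the $(k_1-|J|+1)$th clock outside $J$. Before time $T$, the total rate of the remaining clocks outside $J$ is $(1+O(\eta))\mu n$. Comparison with gamma variables shows that $\mu nT/k\to1$ in every $L^p$. Since $\min(1,y)\le f(xy)/f(x)\le\max(1,y)$, this proves~\eqref{eq:step3}.

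\emph{Conclusion.} Fix the erased degrees of the vertices of $U$, each in $I$. If $g$ avoids the extra half-edge, then $\Der_i=|V_i|+\deg_H(i)$. By Steps 2 and 3, these $g$ contribute
\[
(1+o(1))\,p_k^r\sum_H(\pi_n(H)+o(1))\prod_i\prod_{j\in J_i}f_j .
\]
For the other $g$ we have $0\le\Der_i-|V_i|\le r$, and $J_i\subseteq\cN_i$ still implies $J_i\subseteq V_i$ because $n\notin J_i$. By Steps 1 and 3 their contribution is of smaller order. Finally, we sum over $I^r$ and use $|I|p_k\sim\lambda_n/n$.
\end{proof}

\begin{corollary}\label{cor:N}
Let $1\ll k\ll n$. Then $\PP(N\ge1)\sim1-\me^{-\lambda_n}\asymp\lambda_n/\bl$. Under $\PP^*$, w.h.p.\ $\cG$ holds, $n\notin M$, and $D_v\le2k$ for all $v\in M$. Moreover, under $\PP^*$, $N\dlim\Pi_\lambda$ if $\lambda<\infty$ and $N/\lambda_n\plim1$ if $\lambda=\infty$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:plant}, the $r$th factorial moment of $N^\circ=\mathbf 1_\cG|M\setminus\{n\}|$ is $(1+o(1))\lambda_n^r$. This gives the distributional claims for $N^\circ$: use the Bonferroni inequalities if $\lambda=0$, the method of moments if $0<\lambda<\infty$, and Chebyshev's inequality if $\lambda=\infty$.

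By~\eqref{eq:transfer}, outside an event of probability $o(\min(1,\lambda_n))$, we have $n\notin M$ and $(D_j)_{j\ne v}$ is $1$-tame for all $v\in M$. By Lemma~\ref{lem:erase}, we may then also assume that $D_v\le2k$ for all $v\in M$. If $M$ is nonempty, these properties imply $\cG$. Hence they imply $N=N^\circ$.
\end{proof}

\subsection{Small $k$: Comparison with independent edges}\label{sec:small}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)--(iv) for $k\to\infty$]
Let $T=\sum_{v\in M}S_v=kNa$. We define the scale $h$ of the relevant neighbors and the scale $u$ of $T$ by
\[
h=b,\quad u=\sigma_nb\quad\text{if }\sigma>0,\qquad\qquad
h=u=(ck\bl/\mu)^{1/(\alpha-1)}=b\sigma_n^{1/(\alpha-1)}\quad\text{if }\sigma=0 .
\]
In both cases $k\ll h=O(u)$ and $k\bl h^{2-\alpha}\asymp u$. Fix $\delta\in(0,1)$, and put
\[
W=\{j<n:\delta h<D_j\le h/\delta\},\qquad M'=M\setminus(W\cup\{n\}),\qquad T_\delta=\sum_{v\in M'}\sum_{j\in W\cap\cN_v}D_j .
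\]

\emph{Minor contributions.} We work under $\PP^*$. By Corollary~\ref{cor:N}, $M'=M$ w.h.p. By that corollary and~\eqref{eq:transfer}, $D_n$ is tight and $\sum_jD_j^\beta\le C_0n+(2k)^\beta=O(n)$ w.h.p. Lemma~\ref{lem:erase} then gives $\Der_j\sim D_j$ uniformly in $j\in W$. The neighbor $n$ contributes at most $(D_n+1)^2$ to $T$.

For $v,j<n$, Proposition~\ref{prop:plant} gives $\PP^v(\cG,v\in M,j\in\cN_v)\le C\lambda_nkD_j/n^2$. We sum this bound, divide by $\PP(N\ge1)$ and use~\eqref{eq:mom}. On $\cG$, the neighbors with $D_j\le\delta h$ contribute at most $Ck\bl(\delta h)^{2-\alpha}\le C\delta^{2-\alpha}u$ in expectation. If $\sigma=0$, a neighbor with $D_j>h/\delta$ exists with probability at most $Ck\bl(h/\delta)^{1-\alpha}\le C\delta^{\alpha-1}$. If $\sigma>0$, the proposition with $J_v=\varnothing$ bounds this probability by $\min(1,2\lambda_n)\,n\PP(D>b/\delta)/\PP(N\ge1)\le C\delta^\alpha$. Hence, for every $x>0$,
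\begin{equation}\label{eq:trunc}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\PP^*(|T-T_\delta|>xu)=0 .
\end{equation}

\emph{Major contributions.} Let $\cH$ consist of $W$ and $(D_j)_{j\in W}$. Take an independent Poisson$(\lambda_n)$ number $\hat N$ of new vertices, and join each of them to each $j\in W$ independently with probability $f_j$. The analogue of $T_\delta$ is
\[
\hat T_\delta=\sum_{j\in W}D_j\,\mathrm{Bin}(\hat N,f_j).
\]
Up to an arbitrarily small probability, we may restrict to values of $\cH$ for which $|W|=O(nh^{-\alpha})$ and the degrees are $\frac12$-tame with conditional probability $1-o(1)$. Given $\cH$, the degrees in $[n-1]\setminus W$ are independent, each conditioned on an event of probability $1-o(1)$.

Expand $|M'|^mT_\delta^{m'}$ over $r$-tuples of distinct vertices of $[n-1]\setminus W$. This gives a combination of indicators of events $\{U\subseteq M,\ J_i\subseteq\cN_i\text{ for all }i\}$ with $J_i\subseteq W$. The coefficients are nonnegative, and they are the same as in the expansion of $\hat N^m\hat T_\delta^{m'}$. There are $(1+o(1))n^r$ tuples, and $\hat N$ has $r$th factorial moment $\lambda_n^r$. So Proposition~\ref{prop:plant} yields
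\begin{equation}\label{eq:moments}
\EE\big[\mathbf 1_\cG|M'|^mT_\delta^{m'}\mid\cH\big]=(1+o(1))\,\EE\big[\hat N^m\hat T_\delta^{m'}\mid\cH\big],\qquad m+m'\ge1 .
\end{equation}
As in Corollary~\ref{cor:N}, it also yields $\PP(\cG,M'\ne\varnothing\mid\cH)\sim1-\me^{-\lambda_n}$. In particular, the total variation distance between the laws of $\cH$ under $\PP$ and $\PP^*$ tends to zero.

Given $\cH$ and $\hat N$, the variable $\hat T_\delta/u$ is a sum of independent, nonnegative, uniformly bounded terms. Its mean is $O(\hat Nkh^{2-\alpha}/u)=O(\hat N/\bl)$. So, given $\cH$ and $\hat N\ge1$, the pair $(\hat N/\bl,\hat T_\delta/u)$ has bounded exponential moments, and its subsequential limits are determined by their moments. Divide~\eqref{eq:moments} by $1-\me^{-\lambda_n}$. We conclude that $(N/\bl,T_\delta/u)$ under $\PP^*$ has the same limit law as $(\hat N/\bl,\hat T_\delta/u)$ given $\hat N\ge1$, also conditionally on $\cH$.

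\emph{The limits.} Suppose that $\sigma>0$. Then $\kappa a/b=T/(b\theta_nN)$, the points $(D_j/b)_{j\in W}$ converge to the $\xi_i\in(\delta,1/\delta]$, and $f_j=f(\theta_nD_j/b)$. When $D_j/b\to x$, the variable $\mathrm{Bin}(\hat N,f_j)/(\theta_n\hat N)$ converges to
\[
x,\qquad \frac{\mathrm{Poi}(\sigma x)}\sigma,\qquad \frac{f(\theta x)}\theta,\qquad\frac{\mathrm{Bin}(\Pi_\lambda,f(\theta x))}{\theta\Pi_\lambda}
\]
in (i), (ii) and the two cases of (iv), respectively. The limiting sums are finite as $\delta\downarrow0$, since $\int_0^1x^{2-\tau}\dd x<\infty$. By~\eqref{eq:trunc}, this proves these cases, jointly with the convergence of the points $D_j/b$.

Suppose that $\sigma=0$. Then $nh^{-\alpha}\to\infty$ and $\max_{j\in W}f_j\to0$. By the law of large numbers and the choice of $h$, the measure with mass $\bl f_j$ at $D_j/h$, $j\in W$, converges to $x^{1-\tau}\dd x$ on $(\delta,1/\delta]$. Given $\hat N/\bl\to y>0$, the values $D_j/h$ at the ends of the added edges thus converge to a Poisson process with intensity $yx^{1-\tau}\dd x$. As $\delta\downarrow0$, the sum of its points tends to a variable distributed as $y^{1/(\tau-2)}\cS_{\tau-2}$. Hence $T/(ckN/\mu)^{1/(\tau-2)}\dlim\cS_{\tau-2}$, independently of $N/\bl$, which is (iii).
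\end{proof}

\subsection{Large $k$}\label{sec:large}
Until Section~\ref{sec:full}, we assume that $k\gg\kappa$ and $k/n\to t<1$. Write $z=z_{k/n}$ and $s=-\log z\asymp k/n$. Note that
\begin{equation}\label{eq:scales}
ns^\alpha\asymp\theta_n^\alpha,\qquad k\bar a(k/n)\asymp ns^{\alpha-1}\asymp b\theta_n^{\alpha-1}\gg b,\qquad ns^{\alpha-2}\asymp b^2\theta_n^{\alpha-2}\ll b^2 .
\end{equation}

\subsubsection{The neighbors of one vertex}
Fix $v\ne n$ and put $\ell=\ell_v$. Mark the half-edges of $v$ and the extra half-edge, and let $R$ be the number of unmarked half-edges paired with $v$. We give the unmarked half-edges independent rate-one exponential clocks, a standard device for this model (see e.g.~\cite{janson}), and draw them in the order of their clocks. By symmetry, we may assume that $v$ is paired with the first $R$ of them. Under $\PP^v$, the clocks are independent of $D_v$, of $R$, and of whether the extra half-edge is paired with $v$.

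After $\rho$ draws, let $K_\rho$ be the number of vertices found, and $Q_\rho$ the sum of $D_j$ over the vertices $j\ne v$ not yet found. Let $\Lambda_v$ be the number of half-edges erased from loops and parallel edges not incident to $v$. On $\{\Der_v=k\}$ we have $K_R\in\{k-1,k\}$. The vertices found have $\ell-Q_R$ unmarked half-edges, of which $R$ lead to $v$, and each neighbor keeps one edge to $v$. Therefore
\begin{equation}\label{eq:Sv}
|S_v-(k+\ell-Q_R-R)|\le\Lambda_v+D_n+1 .
\end{equation}
On $\{\Der_v=k\}$ we define $\Delta_v=S_v-k\bar a(k/n)-z(\ell_v-\mu n)$.

\begin{proposition}\label{prop:large}
$\EE[\,|\Delta_v|;\ \cB_v,\ \Der_v=k]=o(bk^{-\tau})$.
\end{proposition}
\begin{proof}
Let $s_\pm=s\pm\sqrt k\log n/n$, and let $\rho_\pm$ be the number of clocks that have rung by time $s_\pm$. Under $\PP$, both $K_{\rho_\pm}$ and $Q_{\rho_\pm}$ are sums of $n-1$ i.i.d.\ terms. We have $\EE K_{\rho_\pm}=(n-1)(1-\varphi(\me^{-s_\pm}))=k\pm\Theta(\sqrt k\log n)$. Let $\cE$ be the event that
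\[
K_{\rho_-}<k-\sqrt k,\qquad K_{\rho_+}>k+\sqrt k,\qquad |\rho_\pm-\ell f(s_\pm)|\le\sqrt n\log n .
\]
By Chernoff bounds, $\cB_v\setminus\cE$ has negligible probability. Since $\Delta_v=O(n)$ on $\cB_v$, we may work on $\cB_v\cap\cE$.

Let $Z=\sum_\pm|Q_{\rho_\pm}-\EE Q_{\rho_\pm}|$. By~\eqref{eq:mom} and~\eqref{eq:scales}, $\EE[Z^2]=O(ns^{\alpha-2})=o(b^2)$. Also
\[
|\EE Q_{\rho_\pm}-nz\varphi'(z)|\le C(k/n)^{\alpha-2}\sqrt k\log n=o(b),
\]
because the bound is monotone in $k$ and is $o(b)$ at both $k=\kappa$ and $k=n$. Since $Q_\rho$ is monotone and $\sqrt n\log n=o(b)$, all $\rho\in[\rho_-,\rho_+]$ satisfy
\begin{equation}\label{eq:window}
\rho=(1-z)\ell+o(b),\qquad |Q_\rho-nz\varphi'(z)|\le Z+o(b).
\end{equation}
This applies to $\rho=R$. As $k\bar a(k/n)=k+nz(\mu-\varphi'(z))$, we obtain from~\eqref{eq:Sv} that
\begin{equation}\label{eq:Delta}
|\Delta_v|\le Z+\Lambda_v+D_n+o(b).
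\end{equation}
By~\eqref{eq:dom}, the last two terms contribute $o(bk^{-\tau})$.

We bound $\Lambda_v$ by a first moment estimate for erased edges; compare~\cite{hofstad}. Condition on the degrees and on the partners of the half-edges of $v$. At least $n-1-k$ half-edges remain, and they are matched uniformly. The number $X_{ij}$ of edges between $i$ and $j$ satisfies
\[
\EE(X_{ij}-1)^+\le\min\big(\EE X_{ij},\EE[X_{ij}(X_{ij}-1)]\big)\le C(D_iD_j/n)^\beta .
\]
The expected number of loops is at most $C\sum_{j\ne v}D_j^2/n=O(n^{2/\beta-1})$. So on $\cB_v$ the conditional mean of $\Lambda_v$ is $O(n^{2-\beta})=o(b)$, and~\eqref{eq:dom} applies again.

It remains to treat $Z$. If $K_\rho\in\{k-1,k\}$, then $\rho\ge k-1$ and $\ell-\rho\ge n-1-k$. Take $\rho''\in\{\rho,\rho+1\}$ with $\rho''\equiv\ell$. By~\eqref{eq:tele}, on $\cB_v$,
\[
\PP^v(R=\rho)\le\sum_{d\equiv\ell}(p_d+p_{d-1})q(d,\rho'')\le\sup_{d\ge\rho}\,(p_d+p_{d-1})\frac{\ell+d+1}{\ell-\rho''}\le Ck^{-\tau}.
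\]
Let $Y$ be the number of $\rho$ with $K_\rho\in\{k-1,k\}$. At each such $\rho$, the next draw finds a new vertex with probability at least $(n-1-k)/\ell$. Hence $\EE[Y^2;\cB_v]\le C$. By the Cauchy--Schwarz inequality, $Z$ contributes at most $Ck^{-\tau}\EE[YZ;\cB_v]=o(bk^{-\tau})$.
\end{proof}

\subsubsection{Linear degrees}
\begin{lemma}\label{lem:linear}
Let $k/n\to t\in(0,1)$ and $v\ne n$. Then $n^\tau\PP^v(\Der_v=k)$ converges in $L^1$ to a positive constant. Moreover, $\PP(N\ge1)\sim\EE N\asymp\lambda_n$.
\end{lemma}
\begin{proof}
By~\eqref{eq:dom}, convergence in probability suffices. We may assume that $\cB_v$ holds, that $\ell\sim\mu n$ and that $D_n=o(n)$. By~\eqref{eq:window}, only $\rho\sim(1-z)\ell$ matter.

For $d\asymp n$, Chebyshev's inequality gives $R_d=d\ell/(\ell+d)+o_\PP(n)$. For $\rho\equiv\ell$, the terms of~\eqref{eq:tele} thus form a probability distribution in $d$ that concentrates on $d\sim\ell(1-z)/z$. Since $p_d(\ell+d+1)/(\ell-\rho)=O(n^{-\tau})$ for all $d\ge\rho$,
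\[
\sum_{d\equiv\ell}p_dq(d,\rho)\sim\sum_{d\equiv\ell}p_{d-1}q(d,\rho)\sim A_n:=cz^{-2}\big(\mu n(1-z)/z\big)^{-\tau}.
\]
The extra half-edge, if present, has an unmarked partner with conditional probability $\rho/d\sim z$. So $\{R=\rho\}$ splits into three cases:
\[
\begin{array}{llll}
\text{extra half-edge}&\text{parity}&\text{probability}&\Der_v\\ \hline
\text{absent}&\rho\equiv\ell&\sim A_n&K_\rho\\
\text{present, not paired with }v&\rho\not\equiv\ell&\sim zA_n&K_\rho\\
\text{paired with }v&\rho\equiv\ell&\sim(1-z)A_n&K'_\rho
\end{array}
\]
Here $K'_\rho$ is defined as $K_\rho$, but counts vertex $n$ as found from the start.

Fix $m$. By~\eqref{eq:window}, while $k-m\le K_\rho\le k$, a draw finds a new vertex with probability $Q_\rho/(\ell-\rho)\plim\pi:=\varphi'(z_t)/\mu\in(0,1)$. The holding times at these levels are therefore asymptotically independent geometric variables with mean $1/\pi$, independent of the time at which $k-m$ is reached. They have bounded second moments. The parity of a sum of $m$ such variables becomes uniform as $m\to\infty$. Hence the $\PP^v$-expected number of $\rho$ of a given parity with $K_\rho=k$ tends to $1/(2\pi)$ in probability. The same holds for $K'$. Adding the three cases gives $\PP^v(\Der_v=k)/A_n\plim1/\pi$.

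Summing over $I$ gives $\EE N\asymp\lambda_n$. The events $\{v\in M,\ \max_{j\ne v}D_j<k/2\}$ are disjoint, and by~\eqref{eq:transfer} their probabilities add up to $\EE N-o(\lambda_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v) for $t<1$]
By Corollary~\ref{cor:N} and Lemma~\ref{lem:linear}, $\PP(N\ge1)\asymp\lambda_n/\bl$, and $\bl/N$ is tight under $\PP^*$. By~\eqref{eq:transfer}, under $\PP^*$ we have w.h.p.\ that $n\notin M$ and that $\cB_v$ holds for all $v\in M$. Summing Proposition~\ref{prop:large} over $v$ and over the degrees in $I$ gives
\begin{equation}\label{eq:avg}
\frac1{bN}\sum_{v\in M}|\Delta_v|\plim0\quad\text{under }\PP^*.
\end{equation}
Next, apply~\eqref{eq:transfer} to $B_v=\{|\ell_v-\mu n|>\omega_nb\}$ for arbitrary $\omega_n\to\infty$. This shows that $\max_{v\in M}|\ell_v-\mu n|/b$ is tight under $\PP^*$. The claim now follows from~\eqref{eq:scales}, since $\bar a(k'/n)\sim\bar a(k/n)$ uniformly in $k'\in I$.
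\end{proof}

\subsubsection{Degrees close to $n$}\label{sec:full}
\begin{proof}[Proof of Theorem~\ref{thm:main}(v) for $k/n\to1$]
We first show that $\PP(N\ge1)\ge n^{-C}$. Take $v=1$, assume $\cB_v$, and let $m\in\{n^3,n^3+1\}$ satisfy $m\equiv\ell$. Then $\PP(R_m=\ell)\ge1-\ell^2/m\ge1/2$. On this event $(R_d)_{d\le m}$ visits every $\rho\le\ell$ with $\rho\equiv\ell$, so $\sum_{d\le m}q(d,\rho)\ge1/2$. It follows that, for each $\rho\in[k,\ell]$ of either parity, with probability at least $n^{-3\tau-3}/C$ we have $R=\rho$ and no extra half-edge paired with $v$. Since $K_\rho=k$ for some such $\rho$, the bound follows.

Fix $A$ and $\delta>0$, and fix $d_0$ with $p_{d_0}>0$. Call $j$ heavy if $D_j>n^{1/\beta}$. By a union bound and Bernstein's inequality, there is a constant $C_A$ such that the following hold with probability $1-O(n^{-A})$: at most $C_A$ vertices are heavy, the other vertices have at most $2\mu n$ half-edges, and at least $p_{d_0}n/2$ vertices have $d_0$ half-edges.

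Condition on such degrees and take any $v$. Among the half-edges of the other vertices, those not paired with $v$ form a uniform subset of their size. Let $y$ be their proportion. Suppose that $y\ge\delta$, and reveal a sufficiently small linear number of vertices of degree $d_0$ one by one. Each is a non-neighbor of $v$ with conditional probability at least $(\delta/2)^{d_0}$, so $v\in M$ has exponentially small probability. Suppose instead that $y<\delta$. By the hypergeometric tail bound, at most $4\mu\delta n$ half-edges of the subset belong to vertices that are not heavy, except with exponentially small probability. Then at most $4\mu\delta n+C_A^2$ edges of $G_n$ avoid $v$.

So with probability $1-O(n^{-A})$, all $v\in M$ satisfy $\Der_v\le S_v\le\Der_v+8\mu\delta n+2C_A^2$. Taking $A$ large and $\delta$ small gives $a\plim1=\bar a(1)$ under $\PP^*$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:fluct} and~\ref{thm:unif}}
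\subsection{Fluctuations}
\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
Take $\varepsilon_n=0$ and pass to a subsequence on which $\lambda_n\to\lambda$. By~\eqref{eq:avg}, it suffices to show that
\[
\frac1N\sum_{v\in M}\frac{\ell_v-\mu n}b\dlim\cS_{\tau-1}\quad\text{under }\PP^*.
\]
Let $\chi$ be a positive, bounded Lipschitz function.

Suppose that $\lambda=0$. For $v\ne n$, the ratio $\PP^v(v\in M)/\PP(v\in M)$ tends to $1$ in $L^1$, and $\EE N\sim\PP(N\ge1)$. For $t=0$ this follows from Proposition~\ref{prop:plant}, Corollary~\ref{cor:N} and~\eqref{eq:dom}, and for $t>0$ from Lemma~\ref{lem:linear}. Hence $\EE^*N\to1$ and $\EE^*\sum_{v\in M}\chi((\ell_v-\mu n)/b)\to\EE\chi(\cS_{\tau-1})$, as required.

Suppose that $\lambda>0$. Then $k=O(n^{1/\tau})=o(b)$, so by Corollary~\ref{cor:N} we may replace each $\ell_v$ by $L_n$. If $\lambda=\infty$, then $\PP(N\ge1)\to1$ and we are done. If $\lambda<\infty$, Proposition~\ref{prop:plant} and Lemma~\ref{lem:erase} give
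\[
\EE\Big[N^\circ(N^\circ-1)\cdots(N^\circ-r+1)\,\chi\Big(\frac{L_n-\mu n}b\Big)\Big]\to\lambda^r\,\EE\chi(\cS_{\tau-1}),\qquad r\ge0 .
\]
So $N^\circ$ is still asymptotically Poisson$(\lambda)$ under the measure weighted by $\chi((L_n-\mu n)/b)$. Thus $N$ and $(L_n-\mu n)/b$ are asymptotically independent, and conditioning on $N\ge1$ does not change the limit.
\end{proof}

\subsection{All degrees simultaneously}\label{sec:unif}
In this subsection we write $\theta=k/\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:unif}(i) for $k\ge\kappa\log n$]
W.h.p.\ all degrees are at most $b\log n$, so we take $k\le b\log n$. By~\eqref{eq:mom}, for $m\ge2$,
\[
\EE[D^m\me^{-sD}]\le Cm!\,(2/s)^{m-2}s^{\alpha-2}.
\]
For fixed $x\in(0,1)$, Bernstein's inequality and~\eqref{eq:scales} then give $\PP(Z>xb\theta^{\alpha-1})\le4\exp(-x^2\theta^\alpha/C)$. This is negligible, since $\theta\ge\log n$ and $\alpha>1$. We can therefore apply~\eqref{eq:Delta} to all $v\ne n$ and all $k$ at once.

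Each $\Lambda_v$ is at most the total number of erased half-edges, which is $o_\PP(b)$ by the estimate in the proof of Proposition~\ref{prop:large}. Also $D_n=O_\PP(1)$ and $\max_v|\ell_v-\mu n|=O_\PP(b)$. Hence $a(k,G_n)/\bar a(k/n)\plim1$ uniformly over the $k\in\mathcal K_n$ in this range.

Finally, $k\Psi_n(k)=L_n-\sum_jD_j\me^{-kD_j/(\mu n)}$, and the same Bernstein bound applies to this sum. Since $\EE\Psi_n(k)\sim\bar a(k/n)$ by~\eqref{eq:abar0}, we also have $\Psi_n(k)/\bar a(k/n)\plim1$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(i) for the remaining $k$]
Decreasing $\delta$, we may assume that $\kappa n^{2\delta}\le n^{1/2-\delta}$. Let $k\le k_0:=\min(n^{1/\alpha^2-\delta},\kappa\log n)$ with $p_k>0$. Then
\begin{equation}\label{eq:many}
\theta\le\log n,\qquad np_k\theta\asymp bk^{-\alpha}\ge n^{\alpha\delta}/C .
\end{equation}
Call $j$ a \emph{hub} if $D_j>bn^{-\delta/2}$. Let $n_d$ be the number of $j<n$ with $D_j=d$. We write $\tilde O$ for bounds up to powers of $\log n$, and let $c_1>0$ be a sufficiently small constant. We condition on degrees with the following properties, which hold w.h.p.: $\cB$ holds, $L_n\sim\mu n$, $D_n\le\log n$, $n_d=(1+o(1))np_d$ uniformly in $d\le2k_0$, and
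\[
\frac b{\log n}\le\max_jD_j\le b\log n,\qquad\sum_jD_j^2\le b^2\log n,\qquad\sum_{j\text{ not a hub}}D_j^2\le b^2n^{-2c_1}.
\]
Then $k\Psi_n(k)\ge\theta b/(2\log^2n)$, to which the non-hubs contribute at most $\theta bn^{-2c_1}$. For hubs, $f_j\ge\theta n^{-\delta/2}/2$ and $kD_j/n=\tilde O(f_j)$. By Lemma~\ref{lem:erase}, w.h.p.\ $\Der_j\sim D_j$ uniformly over the hubs. By~\eqref{eq:many}, the term $S_n=\tilde O(b)$ is of smaller order than $np_k\,k\Psi_n(k)$, so we may leave vertex $n$ out of $M$.

\emph{Few half-edges are lost.} Let $y=\lceil\log^5n\rceil$. Pair the half-edges of a vertex $v$ with $D_v\le2\kappa\log n$ one at a time. The degrees of the partners are at most $b\log n$, and their conditional means add up to $O(b\log^2n)$. By the Chernoff bound for adapted sums, their total exceeds $b\log^3n$ with negligible probability. Until it does, each step is wasted with probability $O(b\log^3n/n)$. So more than $y/2$ wasted steps occur with negligible probability. Lemma~\ref{lem:erase} deals with $D_v>2\kappa\log n$. Hence w.h.p., for all $k\le k_0$, every $v<n$ with $\Der_v=k$ has $k\le D_v\le k+y$.

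\emph{Comparison with independent draws.} For each $d\in[k,k+y]$ with $p_d>0$, split the $n_d$ vertices into groups with sizes between $n^\delta/\theta$ and $3n^\delta/\theta$. This is possible by~\eqref{eq:many}. A group has $m\le n^{1/2-\delta}$ half-edges, out of a total of $L\in\{L_n,L_n+1\}$. A given list of their partners, with $i$ pairs inside the group, has probability
\[
\prod_{l=1}^{m-i}(L-2l+1)^{-1}\le2L^{i}L^{-m}.
\]
The event $i>\log n$ has probability at most $(Cm^2/L)^{\log n}$, which is negligible. Therefore, an event that has probability at most $\exp(-n^{c_1})$ for $m$ independent uniform half-edges is negligible for the matching.

Let $V_d$ be the set of vertices found by $d$ independent draws. Put $\pi(d)=\PP(|V_d|=k)$ and, for a hub $j$, $\pi(d,j)=\PP(|V_d|=k,\ j\in V_d)$. Discarding draws that hit $v$ itself changes these by $O(d^2/n)$ and $\tilde O(f_jd^2/n)$. For a group of size $m'$ we have $m'f_j\ge n^{\delta/2}/2$. Chernoff bounds now show that, except with negligible probability:
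\begin{itemize}
\item $m'(\pi(d)+O(n^{-c_1}))$ of its vertices have erased degree $k$;
\item $m'(\pi(d,j)+O(n^{-c_1}f_j))$ of these are adjacent to the hub $j$;
\item the degrees of its partners that are not hubs add up to at most $m'\theta bn^{-c_1}$.
\end{itemize}
We take a union bound over $k$, the groups and the hubs. Since $\sum_{d=k}^{k+y}n_d=\tilde O(np_k)$, the error terms remain of smaller order when summed over the groups. It thus remains to prove that, uniformly,
\begin{equation}\label{eq:sumd}
\sum_{d=k}^{k+y}n_d\pi(d)\sim np_k,\qquad\sum_{d=k}^{k+y}n_d\pi(d,j)\sim np_kf_j .
\end{equation}
Indeed, \eqref{eq:sumd} gives $N_k\sim np_k$ and $\sum_{v\in M}S_v\sim np_k\,k\Psi_n(k)$.

If $k\ge y^2$, then $n_d\sim np_k$, and~\eqref{eq:sumd} follows from the argument for one set in Step~3 of Proposition~\ref{prop:plant}. Drawing with replacement does not change the law of the order in which vertices are found, and more than $y$ repeats are negligible by the argument above. If $k<y^2$, a repeat among $d$ draws has probability $\tilde O(b/n)$. A repeat together with $j\in V_d$ has probability at most $Cd^3D_j\max_iD_i/n^2=\tilde O(f_jb/n)$. So only $d=k$ contributes, with $\pi(k)\sim1$ and $\pi(k,j)\sim f_j$.
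\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for constant $k$]
We are in case (i), and $I=\{k\}$ for large $n$. We have just shown that $N_k\ge1$ w.h.p.\ and that $a(k,G_n)/\Psi_n(k)\plim1$. For every $k\ll\kappa$,
\begin{equation}\label{eq:plateau}
\kappa\Psi_n(k)/b=(1+o_\PP(1))\sum_jD_j^2/b^2\dlim\cS_{(\tau-1)/2},
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(ii)]
If $\tau<\tau_*$, then $1-1/\alpha<1/\alpha^2$. For small $\delta$, the two ranges in part (i) then cover all $k$.

For $\tau\ge\tau_*$, take $k=\lfloor n^{1/\tau}\rfloor$. Then $\lambda_n\to c$, so $\PP(k\in\mathcal K_n)\to1-\me^{-c}>0$. If $\tau>\tau_*$, then $k\ll\kappa$ and $\sigma_n\to0$. Theorem~\ref{thm:main}(iii) gives $a(k,G_n)=O_\PP(k^{(3-\tau)/(\tau-2)})=o_\PP(b/\kappa)$ under $\PP^*$. By~\eqref{eq:plateau}, $a(k,G_n)/\Psi_n(k)\plim0$.

If $\tau=\tau_*$, then $k/\kappa$ tends to some $\theta_0\in(0,\infty)$. The convergence in Section~\ref{sec:small} is joint with that of the points $D_j/b$. So, under $\PP^*$,
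\[
\frac{a(k,G_n)}{\Psi_n(k)}\dlim\frac{\sum_i\xi_i\,\mathrm{Bin}(\Pi_c,f(\theta_0\xi_i))}{\Pi_c\sum_i\xi_if(\theta_0\xi_i)} .
\]
Given $(\xi_i)$ and $\Pi_c$, the limit has positive variance, so it is not almost surely equal to one.
\end{proof}

\end{document}
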